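\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{thmA}{Theorem \ref{thm.dense}}
\newtheorem*{thmB}{Theorem \ref{thm.strong}}
\newtheorem*{thmC}{Theorem \ref{thm.equi}}
\newtheorem*{thmD}{Theorem \ref{thm.fail}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Lev}{Lev}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\HLtc}{\mathrm{HL}^{\mathrm{tc}}}
\newcommand{\DHL}{\mathrm{DHL}}
\newcommand{\Mil}{\mathrm{M}}
\newcommand{\Cohen}{\mathrm{Cohen}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
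\newcommand{\re}{{\restriction}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\kgtwo}{{}^{\kappa>}2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Lauchli}{L{\"{a}}uchli}

\begin{document}

\title[Halpern--L\"auchli from one Cohen subset]{The Halpern--L\"auchli and Milliken Theorems at weakly compact cardinals and their consistency with GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the consistency strength of Shelah's strong form of the Halpern--\Lauchli\ Theorem at an uncountable cardinal.
We prove in ZFC that a strongly inaccessible $\kappa$ satisfies a dense form of Halpern--\Lauchli\ in every finite dimension if and only if $\kappa$ is weakly compact after adding one Cohen subset of $\kappa$.
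Every such $\kappa$ satisfies Shelah's theorem, the tail-cone theorem and Milliken's theorem, and the $\kappa$-rationals and the $\kappa$-Rado graph have finite big Ramsey degrees.
Hence all of these statements are consistent with GCH, which answers questions of D\v{z}amonja, Larson, and Mitchell and of Dobrinen and Hathaway.
Shelah's theorem, Milliken's theorem, and the finiteness of these degrees are each equiconsistent with one weakly compact cardinal.
In contrast, GCH refutes Milliken's theorem for all finite dimensions at once.
\end{abstract}

\maketitle

\section{Introduction}

The Halpern--\Lauchli\ Theorem \cite{HL} and its extension by Milliken \cite{Milliken} underlie the Ramsey theory of the rationals and the Rado graph.
Shelah \cite{Shelah91} adapted Harrington's forcing proof to trees of uncountable height $\kappa$, assuming that $\kappa$ is measurable after many Cohen subsets are added to it.
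D\v{z}amonja, Larson, and Mitchell \cite{DLMQ,DLMR} used this to show that the $\kappa$-rationals and the $\kappa$-Rado graph have finite big Ramsey degrees.
Shelah's hypothesis is stronger than measurability, and it implies that GCH fails below $\kappa$.
How much of it is needed has been a central concern of the later work \cite{DH17,DH20,Zhang,DS}.
We show that weak compactness can replace measurability, and that a single Cohen subset is enough.

Unless stated otherwise, $\kappa$ is uncountable and strongly inaccessible.
We follow the notation of \cite{DS}: $\lg(\eta)$ is the length of the sequence $\eta$, the relations $\tle$ and $\lhd$ mean initial segment and proper initial segment, and $\eta\cap\nu$ is the longest common initial segment of $\eta$ and $\nu$.
Extension, restriction, and maps on nodes are applied to tuples coordinatewise.

A \emph{splitting tree} is a nonempty $T\sse{}^{\kappa>}\kappa$, closed under initial segments and under unions of chains of length less than $\kappa$, in which each node has at least two immediate successors and each level $T(\al)$ has size less than $\kappa$.
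A \emph{strong subtree} of $T$ with level set $A\in[\kappa]^\kappa$ is a nonempty $S\sse T$ with the same two closure properties, in which nodes with length in $A$ keep all their immediate successors and all other nodes keep exactly one.
A \emph{level tuple} is a tuple of nodes of equal length.
A \emph{level ordering} is a sequence $\lgl <_\al:\al<\kappa\rgl$ in which $<_\al$ well-orders ${}^\al2$.

\begin{defn}\label{def.HL}
Let $1\le n<\om$ and $2\le\theta<\kappa$.
\begin{enumerate}
\item
$\HL_{n,\theta}(\kappa)$ states: For each coloring of the level $n$-tuples from $\kgtwo$ with $\theta$ colors, there are strong subtrees $S_0,\dots,S_{n-1}$ with a common level set $A$ such that $\bigcup_{\al\in A}\prod_{j<n}S_j(\al)$ is monochromatic.
\item
$\HLtc_n(\kappa)$, the \emph{tail-cone} version, states: Given splitting trees $T_0,\dots,T_{n-1}$ and colorings $c_\al:\bigcup_{\gamma<\kappa}\prod_{j<n}T_j(\gamma)\to\theta_\al<\kappa$ for $\al<\kappa$, there are strong subtrees $S_j\sse T_j$ with a common level set, enumerated increasingly as $\lgl\delta_\al:\al<\kappa\rgl$, such that $c_\al(\bar\nu)=c_\al(\bar\nu\re\delta_\al)$ whenever $\al\le\beta<\kappa$ and $\bar\nu\in\prod_{j<n}S_j(\delta_\beta)$.
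\item
$\HL^+_{n,\theta}(\kappa)$, Shelah's version, states: For each level ordering and each $c:\bigcup_{\al<\kappa}[{}^\al2]^n\to\theta$, there is a strong subtree $S\sse\kgtwo$ with level set $A$ such that, for each level tuple $\bar\eta$ of $n$ distinct nodes of $S$, the coloring $c$ is constant on
\[
\bigcup_{\beta\in A}\{\bar\nu\in S(\beta)^n:\bar\eta\lhd\bar\nu\text{ and $\bar\nu$ is $<_\beta$-increasing}\}.
\]
\end{enumerate}
\end{defn}

Milliken's theorem concerns tuples of nodes of arbitrary lengths.
At uncountable $\kappa$ it has to take the level ordering into account.

\begin{defn}\label{def.M}
\begin{enumerate}
\item
Fix a level ordering.
For $\bar\nu\in(\kgtwo)^n$, let $\al_0<\dots<\al_{m-1}$ enumerate $\Lev(\bar\nu)=\{\lg(\nu_i\cap\nu_j):i,j<n\}$.
The \emph{type} of $\bar\nu$ records $m$ and, for all $k<m$ and $i,j<n$:
how $\lg(\nu_i)$ compares with $\al_k$;
the value $\nu_i(\al_k)$, if $\lg(\nu_i)>\al_k$;
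and how $\nu_i\re\al_k$ and $\nu_j\re\al_k$ compare in $<_{\al_k}$, if both $\nu_i$ and $\nu_j$ have length at least $\al_k$.
For each $n$ there are finitely many types.
\item
A map $e:\kgtwo\to\kgtwo$ is a \emph{similarity embedding} if there is a strictly increasing sequence $\lgl\delta_\al:\al<\kappa\rgl$, its sequence of \emph{levels}, such that
\begin{enumerate}
\item[(a)] $e$ maps ${}^\al2$ into ${}^{\delta_\al}2$;
\item[(b)] $\eta^\frown\lgl i\rgl\tle\nu$ implies $e(\eta)^\frown\lgl i\rgl\tle e(\nu)$;
\item[(c)] $\eta<_\al\nu$ implies $e(\eta)<_{\delta_\al}e(\nu)$.
\end{enumerate}
\item
$\Mil_{n,\theta}(\kappa)$ states: For each level ordering and each $c:(\kgtwo)^n\to\theta$, there is a similarity embedding $e$ such that $c(e(\bar\nu))$ depends only on the type of $\bar\nu$.
\end{enumerate}
\end{defn}

The earlier results are as follows.
For one tree, Dobrinen and Shelah \cite{DS} proved $\HL_{1,\theta}(\kappa)$ at every strongly inaccessible $\kappa$.
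Shelah \cite{Shelah91} proved $\HL^+_{n,\theta}(\kappa)$ when $\kappa$ is measurable in the extension by $\Cohen(\kappa,\lambda)$, the forcing which adds $\lambda$ Cohen subsets of $\kappa$, for $\lambda$ satisfying a partition relation with exponent $2n$ and $2^\kappa$ colors.
From hypotheses of the same form, D\v{z}amonja, Larson, and Mitchell \cite[Theorem 2.5]{DLMQ} obtained the version of $\Mil_{n,\theta}(\kappa)$ for antichains inside a cone, and Zhang \cite{Zhang} obtained the tail-cone version.
Dobrinen and Hathaway \cite{DH17} showed that a $(\kappa+n)$-strong cardinal suffices for the consistency of $\HL_{n,\theta}(\kappa)$.
Without large cardinals, Shelah \cite{Shelah1176} forces a weaker theorem in which the homogeneous tree is smaller than the colored one; a sequel on weakly compact cardinals is announced there.

In the other direction, $\HL^+_{2,2}(\kappa)$ implies that $\kappa$ is weakly compact (see \cite[Section 8]{DLMQ} and \cite{DS}).
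It is also shown in \cite{DLMQ}, using a theorem of Hajnal and Komj\'ath \cite{HK}, that no large cardinal property by itself implies the theorem on antichains.
So some further hypothesis, such as indestructibility, is unavoidable.
Whether the large cardinal assumptions are optimal was left open in \cite{DLMQ}, and Question 8.1 there asks whether the theorem is consistent with GCH.
Dobrinen and Hathaway \cite[Section 7]{DH20} asked the GCH question for the basic Halpern--\Lauchli\ Theorem on finitely many trees.

We approach these problems through a dense version of Halpern--\Lauchli.
Given nodes $\lgl p_a:a<\lambda\rgl$ and a tuple $\bar a=(a_0,\dots,a_{k-1})$ of indices, write $p_{\bar a}$ for $(p_{a_0},\dots,p_{a_{k-1}})$.
``Increasing'' always means strictly increasing.

\begin{defn}\label{def.DHL}
Let $T$ be a splitting tree.
\begin{enumerate}
\item
A \emph{coloring of $T$ of arity $k$} is a function from $T^k$ into an ordinal less than $\kappa$.
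We allow $k=0$.
A \emph{limit} of arity $k$ is a function $\varphi$ on a dense, upward closed subset of $T^k$ such that $\varphi(\bar q)=\varphi(\bar p)$ whenever $\bar p\in\dom(\varphi)$ and $\bar p\tle\bar q$.
\item
A \emph{limit system} for a set $\cC$ of colorings assigns to each $c\in\cC$ a limit $c^*$ of the same arity, subject to the following.
\begin{enumerate}
\item[$(*)$]
For all $\cD\in[\cC]^{<\kappa}$, $\lambda<\kappa$, and nodes $\lgl p_a:a<\lambda\rgl$, there are nodes $x_a\tge p_a$ of increasing lengths such that
$c(x_{\bar a})=c^*(p_{\bar a})$
whenever $c\in\cD$, $\bar a$ is increasing, and $p_{\bar a}\in\dom(c^*)$.
\end{enumerate}
We say that such a sequence $\lgl x_a\rgl$ \emph{realizes} $\lgl p_a\rgl$ for $\cD$.
\item
$\DHL_n(\kappa)$ states: For each splitting tree $T$, every set of at most $\kappa$ colorings of $T$ of arity at most $n$ has a limit system.
\end{enumerate}
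\end{defn}

Our main theorem characterizes the cardinals at which this holds.
It also shows that dimension one implies all finite dimensions.

\begin{thm}\label{thm.dense}
For $\kappa$ strongly inaccessible, the following are equivalent.
\begin{enumerate}
\item $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact.
\item For any colorings $c_\xi:\kgtwo\to2$, $\xi<\kappa$, there is a dense $D\sse\kgtwo$ such that for each $\xi$, there are densely many $p$ for which $c_\xi$ is constant on $\{x\in D:p\tle x\}$.
\item $\DHL_n(\kappa)$ holds for all $n<\om$.
\end{enumerate}
Each of them implies that $\kappa$ is weakly compact.
\end{thm}

All of the strong-tree versions follow.

\begin{thm}\label{thm.strong}
Suppose $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact.
Then $\HL_{n,\theta}(\kappa)$, $\HLtc_n(\kappa)$, $\HL^+_{n,\theta}(\kappa)$, and $\Mil_{n,\theta}(\kappa)$ hold for all $1\le n<\om$ and $2\le\theta<\kappa$.
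\end{thm}

When $\kappa^{<\kappa}=\kappa$, the \emph{$\kappa$-rationals} and the \emph{$\kappa$-Rado graph} are the saturated models of size $\kappa$ of the theories of $(\mathbb{Q},<)$ and of the Rado graph.
Such a structure $K$ has \emph{finite big Ramsey degree for $n$-sets} if there is a $t<\om$ such that every coloring of $[K]^n$ with fewer than $\kappa$ colors takes at most $t$ values on some isomorphic copy of $K$ inside $K$.

\begin{cor}\label{cor.BRD}
Suppose $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact.
Then the $\kappa$-rationals and the $\kappa$-Rado graph have finite big Ramsey degree for $n$-sets, for every $n$.
\end{cor}

This hypothesis can be forced from a weakly compact cardinal while keeping GCH.
That answers both GCH questions and gives the exact consistency strength.

\begin{thm}\label{thm.equi}
The following are equiconsistent over ZFC.
\begin{enumerate}
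\item There is a weakly compact cardinal.
\item GCH holds, and some strongly inaccessible $\kappa$ satisfies all conclusions of Theorem \ref{thm.strong} and Corollary \ref{cor.BRD}.
\item $\HL^+_{2,2}(\kappa)$ holds for some strongly inaccessible $\kappa$.
\item For some uncountable $\kappa=\kappa^{<\kappa}$, the $\kappa$-rationals or the $\kappa$-Rado graph have finite big Ramsey degree for $2$-sets.
\end{enumerate}
\end{thm}

Under GCH, the dimensions must be treated one at a time, however large $\kappa$ is.

\begin{thm}\label{thm.fail}
Suppose $\kappa$ is strongly inaccessible and GCH holds below $\kappa$.
Then there are a level ordering and a $c:\bigcup_{n<\om}(\kgtwo)^n\to2$ such that for no similarity embedding $e$ does $c(e(\bar\nu))$ depend only on the length and type of $\bar\nu$.
\end{thm}

The idea of letting a generic branch decide a limiting color is Harrington's.
His argument and Shelah's add all the branches at once and make the deciding conditions compatible by the Erd\H{o}s--Rado Theorem, which is why they need many Cohen subsets.
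We instead add one branch, for the first coordinate, and apply the theorem in one dimension less \emph{inside the generic extension}.
The hypothesis survives each step, because two Cohen subsets amount to one.
Induction on the dimension is familiar at $\om$ (see \cite{AFK}).
At uncountable $\kappa$, Zhang \cite{Zhang} derived the basic version for $n+1$ trees from the tail-cone version for $n$ trees, a step which does not by itself iterate.

\section{Halpern--\Lauchli\ on dense sets}\label{sec.dense}

In this section we prove Theorem \ref{thm.dense}.
Call a function \emph{almost constant} on a set $Y$ of size $\kappa$ if it takes a single value at all but fewer than $\kappa$ points of $Y$.
We begin with three standard facts.
The second is essentially Suzuki's characterization of weak compactness \cite{Suzuki}.

\begin{fact}\label{fact.basic}
Let $T$ be a splitting tree.
\begin{enumerate}
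\item
Forcing with $T$, and forcing with $\Cohen(\kappa,2)$, are equivalent to forcing with $\Cohen(\kappa,1)$.
They add no sequences of length less than $\kappa$ of ground model elements.
\item
If $\kappa$ is weakly compact and $|Y|=\kappa$, then for any functions $f_\xi:Y\to\theta_\xi<\kappa$, $\xi<\kappa$, there is a $Y'\in[Y]^\kappa$ on which every $f_\xi$ is almost constant.
Conversely, this property for $2$-valued functions implies that $\kappa$ is weakly compact.
\item
Given fewer than $\kappa$ limits and fewer than $\kappa$ nodes $\lgl p_a:a\in I\rgl$, there are $q_a\tge p_a$ such that $q_{\bar a}\in\dom(\varphi)$ for each given limit $\varphi$ and each injective tuple $\bar a$ from $I$ of the appropriate length.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Above each node of $T$ there is a maximal antichain of size $\kappa$.
Iterate the choice of such antichains $\kappa$ times, taking unions at limits.
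The nodes chosen at successor steps form a dense copy of the set of sequences of successor length in ${}^{\kappa>}\kappa$.
The pairs of equal length form a dense copy of ${}^{\kappa>}4$ in $\Cohen(\kappa,2)$.

(2) Consider the sequences $s\in\prod_{\xi<\gamma}\theta_\xi$, $\gamma<\kappa$, which equal $\lgl f_\xi(y):\xi<\gamma\rgl$ for $\kappa$ many $y$.
They form a $\kappa$-tree.
Take a cofinal branch, and let $Y'$ consist of distinct witnesses $y$, one for each node on the branch.
Conversely, given a $\kappa$-tree, choose $t_\beta$ on level $\beta$, and for each node $s$ let $f_s(\beta)=1$ iff $s\le t_\beta$.
If every $f_s$ is almost constant on $Y'$, then the nodes $s$ for which the value is $1$ form a cofinal branch.

(3) Meet the requirements one at a time, taking unions at limit steps.
\end{proof}

Note that in a limit system, $\ran(c^*)\sse\ran(c)$ by $(*)$.
The next lemma shows that colorings can be added without changing the limits already chosen.
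It is the reason for requiring increasing lengths in $(*)$.

\begin{lem}\label{lem.extend}
Suppose $\kappa$ is weakly compact and $\DHL_n(\kappa)$ holds.
Let $\cC\sse\cC'$ be sets of at most $\kappa$ colorings of a splitting tree $T$, all of arity at most $n$.
Then every limit system for $\cC$ extends to one for $\cC'$.
\end{lem}

\begin{proof}
Fix a limit system $c\mapsto c^*$ for $\cC$ and an injection $\iota:\cC\to\kappa$.
Enumerate $T$ without repetition as $\lgl t_\xi:\xi<\kappa\rgl$, with shorter nodes first.
For $\gamma<\kappa$, let $\lgl x^\gamma(t_\xi):\xi<\gamma\rgl$ realize $\lgl t_\xi:\xi<\gamma\rgl$ for $\{c\in\cC:\iota(c)<\gamma\}$, and put $x^\gamma(t_\xi)=t_\xi$ for $\xi\ge\gamma$.

By Fact \ref{fact.basic} (2), there is a $B\in[\kappa]^\kappa$ on which the function $\gamma\mapsto c(x^\gamma(\bar t))$ is almost constant, for every $c\in\cC'$ and every $\bar t\in\dom(c)$.
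Call its value $\tilde c(\bar t)$.
By $\DHL_n(\kappa)$, the set $\{\tilde c:c\in\cC'\}$ has a limit system.
For $c\in\cC'\setminus\cC$, let $c^*$ be the limit which that system assigns to $\tilde c$.

To check $(*)$, let $\cD\in[\cC']^{<\kappa}$ and $\lgl p_a:a<\lambda\rgl$ be given.
Let $\lgl y_a\rgl$ realize $\lgl p_a\rgl$ for $\{\tilde c:c\in\cD\}$ in the second system, and put $x_a=x^\gamma(y_a)$ for a sufficiently large $\gamma\in B$.
The $y_a$ have increasing lengths, so they form a subsequence of $\lgl t_\xi:\xi<\gamma\rgl$.
In particular, the $x_a$ have increasing lengths.
Suppose $c\in\cD$, $\bar a$ is increasing, and $p_{\bar a}\in\dom(c^*)$.
If $c\in\cC$, then $c(x_{\bar a})=c^*(y_{\bar a})=c^*(p_{\bar a})$ by the choice of $x^\gamma$.
Otherwise $c(x_{\bar a})=\tilde c(y_{\bar a})=c^*(p_{\bar a})$.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem.step}
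Suppose $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact and $\DHL_n(\kappa)$ holds.
Then $\DHL_{n+1}(\kappa)$ holds in the ground model.
\end{lem}

\begin{proof}
Let $T$ be a splitting tree, and let $\cC$ be a set of at most $\kappa$ colorings of $T$ of arity at most $n+1$.
For a coloring $c$ and a tuple $\bar y$ of nodes, the \emph{section} $c_{\bar y}$ is the coloring $\bar z\mapsto c(\bar y,\bar z)$.
Since $|T|=\kappa$, we may assume that $\cC$ is closed under sections.
Let $\cC_k$ be the set of members of $\cC$ of arity $k$, and fix an injection $\iota:\cC\to\kappa$.
We force with $T$.
By Fact \ref{fact.basic} (1), in the extension $T$ is still a splitting tree, $\kappa$ is weakly compact, and $\DHL_n(\kappa)$ holds.

By recursion on $k\le n+1$, we choose in $V$
\begin{enumerate}
\item[(a)] maps $e^k_y:T\to T$ for $y\in T$;
\item[(b)] a name $\dot Y_k$ for a set of $\kappa$ many nodes on the generic branch;
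\item[(c)] if $k\ge1$, for each $c\in\cC_k$ a name $\hat c$ for a coloring of arity $k-1$ and a name $\hat c^{\,*}$ for a limit, such that $\hat c\mapsto\hat c^{\,*}$ is forced to be a limit system for $\{\hat c:c\in\cC_1\cup\dots\cup\cC_k\}$;
\item[(d)] for each $c\in\cC_k$, a limit $c^*$ of arity $k$ with values at most $\sup\ran(c)$.
\end{enumerate}

For $k=0$, let $e^0_y$ be the identity, let $\dot Y_0$ name the set of all nodes on the generic branch, and let $c^*=c$.

Let $k\ge1$.
For $c\in\cC_k$ and $y\in T$, the section $c_y$ is in $\cC_{k-1}$, so $(c_y)^*$ has been chosen.
For each $y$, use Fact \ref{fact.basic} (3) to choose nodes $e^k_y(p)\tge e^{k-1}_y(p)$ such that
\begin{equation}\label{eq.dom}
e^k_y(\bar p)\in\dom((c_y)^*)
\end{equation}
whenever $c\in\cC_k$, $\iota(c)<\lg(y)$, and $\bar p$ is an injective $(k-1)$-tuple of nodes shorter than $y$.
For $c\in\cC_k$ and $\bar p\in T^{k-1}$, let
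\[
f_{c,\bar p}(y)=(c_y)^*(e^k_y(\bar p))
\]
if the right side is defined, and let $f_{c,\bar p}(y)=0$ otherwise.
These are at most $\kappa$ functions, and $f_{c,\bar p}$ is bounded by $\sup\ran(c)$.
By weak compactness in the extension, there is a name $\dot Y_k$ for a subset of $\dot Y_{k-1}$ of size $\kappa$ on which all of them are almost constant.
Let $\hat c$ name the coloring which sends $\bar p$ to the almost constant value of $f_{c,\bar p}$ on $\dot Y_k$.

The colorings $\hat c$ have arity $k-1\le n$.
Lemma \ref{lem.extend}, applied in the extension, gives names $\hat c^{\,*}$ for $c\in\cC_k$ such that (c) holds with the earlier names unchanged.
Finally, for $s\in T$ and $\bar p\in T^{k-1}$, define
\begin{equation}\label{eq.star}
c^*(s,\bar p)=i\iff s\Vdash\text{``}\bar p\in\dom(\hat c^{\,*})\text{ and }\hat c^{\,*}(\bar p)=i\text{''}.
\end{equation}
The right side persists when $s$ and $\bar p$ are extended.
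As $\dom(\hat c^{\,*})$ is forced to be dense, any $(s,\bar p)$ has an extension which satisfies it for some $i$, and $i\le\sup\ran(c)$.
So (d) holds, and the recursion is complete.

We show that $c\mapsto c^*$ is a limit system for $\cC$.
The following claim chooses the first node of a realizing sequence, and passes the remaining requirements on to the sections.

\begin{claim}\label{claim.one}
Let $\cD\in[\cC\setminus\cC_0]^{<\kappa}$, $\varepsilon<\kappa$, and $s\in T$, and let $\lgl q_b:b\in I\rgl$ be nodes, where $I\in[\kappa]^{<\kappa}$.
Then there are $y\tge s$ with $\lg(y)>\varepsilon$ and nodes $r_b\tge q_b$ such that
\[
r_{\bar b}\in\dom((c_y)^*)\quad\text{and}\quad(c_y)^*(r_{\bar b})=c^*(s,q_{\bar b})
\]
whenever $c\in\cD$, $\bar b$ is an increasing tuple from $I$, and $(s,q_{\bar b})\in\dom(c^*)$.
\end{claim}

\begin{proof}
Let $g$ be a generic branch through $s$ and work in $V[g]$, writing $Y_k$, $\hat c$, and $\hat c^{\,*}$ for the values of the names.
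By (c), some $\lgl u_b:b\in I\rgl$ realizes $\lgl q_b:b\in I\rgl$ for $\{\hat c:c\in\cD\}$.
The $u_b$ are distinct.
Since $Y_{n+1}$ is contained in every $Y_k$, each sufficiently long $y\in Y_{n+1}$ has the following properties:
$y$ extends $s$;
$\lg(y)$ exceeds $\varepsilon$, all $\lg(u_b)$, and all $\iota(c)$ for $c\in\cD$;
and $f_{c,u_{\bar b}}(y)=\hat c(u_{\bar b})$ for all $c\in\cD$ and all $\bar b$ of the appropriate length.
Fix such a $y$, and put $r_b=e^{n+1}_y(u_b)$.

Let $c\in\cD$ have arity $k$, and let $\bar b$ be as in the claim.
Then $r_{\bar b}$ extends $e^k_y(u_{\bar b})$, which lies in $\dom((c_y)^*)$ by \eqref{eq.dom}.
Therefore
\[
(c_y)^*(r_{\bar b})=f_{c,u_{\bar b}}(y)=\hat c(u_{\bar b})=\hat c^{\,*}(q_{\bar b})=c^*(s,q_{\bar b}),
\]
where the last equality holds by \eqref{eq.star}.
The node $y$ and the sequence $\lgl r_b:b\in I\rgl$ belong to $V$, and the conclusion mentions only objects of $V$.
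So it holds in $V$.
\end{proof}

Now work in $V$, and let $\cD\in[\cC]^{<\kappa}$ and $\lgl p_a:a<\lambda\rgl$ be given, with $\lambda<\kappa$.
By recursion on $a\le\lambda$, we choose nodes $q^a_b$ for $a\le b<\lambda$, and nodes $x_a\tge q^a_a$ for $a<\lambda$.
For each $b$, the nodes $q^a_b$ will form a $\tle$-chain starting with $q^0_b=p_b$.
We maintain the following.
\begin{enumerate}
\item[$(*)_a$]
Suppose $c\in\cD$, the tuple $\bar a^\frown\bar b$ is increasing, the entries of $\bar a$ are less than $a$, those of $\bar b$ are at least $a$, and $(p_{\bar a},p_{\bar b})\in\dom(c^*)$.
Then $(c_{x_{\bar a}})^*(q^a_{\bar b})$ is defined and equals $c^*(p_{\bar a},p_{\bar b})$.
\end{enumerate}
The statement $(*)_0$ is trivial.
\vskip.1in

\noindent{\bf Case 1:} From $a$ to $a+1$.
Apply Claim \ref{claim.one} to $s=q^a_a$, the nodes $\lgl q^a_b:a<b<\lambda\rgl$, the ordinal $\varepsilon=\sup_{a'<a}\lg(x_{a'})$, and the set of all sections $c_{x_{\bar a}}$ of positive arity with $c\in\cD$ and $\bar a$ a tuple from $a$.
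Let $x_a=y$ and $q^{a+1}_b=r_b$.
An instance of $(*)_{a+1}$ in which the index $a$ does not occur follows from $(*)_a$, since limits are preserved under extension.
In any other instance, $\bar a=\bar d^\frown\lgl a\rgl$ for some $\bar d$.
Then the claim and $(*)_a$ give
\[
(c_{x_{\bar a}})^*(q^{a+1}_{\bar b})=(c_{x_{\bar d}})^*(q^a_a,q^a_{\bar b})=c^*(p_{\bar a},p_{\bar b}).
\]

\noindent{\bf Case 2:} $a$ is a limit ordinal.
Let $q^a_b=\bigcup_{a'<a}q^{a'}_b$.
In any instance of $(*)_a$, the entries of $\bar a$ lie below some $a'<a$, and the instance follows from $(*)_{a'}$.
\vskip.1in

The nodes $x_a\tge p_a$ have increasing lengths.
In $(*)_\lambda$ the tuple $\bar b$ is empty, so $c_{x_{\bar a}}$ has arity $0$ and is its own limit.
Thus $(*)_\lambda$ says that $c(x_{\bar a})=c^*(p_{\bar a})$, and $\lgl x_a\rgl$ realizes $\lgl p_a\rgl$ for $\cD$.
\end{proof}

\begin{thmA}
For $\kappa$ strongly inaccessible, the following are equivalent.
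\begin{enumerate}
\item $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact.
\item For any colorings $c_\xi:\kgtwo\to2$, $\xi<\kappa$, there is a dense $D\sse\kgtwo$ such that for each $\xi$, there are densely many $p$ for which $c_\xi$ is constant on $\{x\in D:p\tle x\}$.
\item $\DHL_n(\kappa)$ holds for all $n<\om$.
\end{enumerate}
Each of them implies that $\kappa$ is weakly compact.
\end{thmA}

\begin{proof}
(1) $\Rightarrow$ (3).
We show by induction on $n$ that $\Cohen(\kappa,1)$ forces $\DHL_n(\kappa)$.
This is trivial for $n=0$.
Assume it for $n$, and let $V_1$ be an extension of $V$ by $\Cohen(\kappa,1)$.
An extension of $V_1$ by $\Cohen(\kappa,1)$ is an extension of $V$ by $\Cohen(\kappa,2)$.
By Fact \ref{fact.basic} (1), $\kappa$ is weakly compact there and $\DHL_n(\kappa)$ holds.
So Lemma \ref{lem.step}, applied in $V_1$, shows that $V_1$ satisfies $\DHL_{n+1}(\kappa)$.
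This completes the induction.
Now (3) follows from Lemma \ref{lem.step} applied in $V$.

(3) $\Rightarrow$ (2).
Take a limit system for $\{c_\xi:\xi<\kappa\}$, and enumerate $\kgtwo$ as $\lgl t_\gamma:\gamma<\kappa\rgl$.
For each $\gamma$, extend $t_\gamma$ into $\bigcap_{\xi<\gamma}\dom(c_\xi^*)$ and apply $(*)$.
This gives $x_\gamma\tge t_\gamma$ with $c_\xi(x_\gamma)=c_\xi^*(x_\gamma)$ for all $\xi<\gamma$.
Let $D=\{x_\gamma:\gamma<\kappa\}$.
If $p\in\dom(c^*_\xi)$ is longer than $x_\gamma$ for all $\gamma\le\xi$, then $c_\xi$ has value $c^*_\xi(p)$ on all extensions of $p$ in $D$.

(2) $\Rightarrow$ (1).
Force with $\kgtwo$, and let $\dot f_\xi$, $\xi<\kappa$, be names for functions from $\kappa$ to $2$.
For each node $t$, choose $t^+\tge t$ deciding $\dot f_\xi(\lg(t))$ for all $\xi<\lg(t)$.
Let $c_\xi(t)$ be the decided value if $\xi<\lg(t)$, and $0$ otherwise.
Take $D$ as in (2), and put $\varphi_\xi(p)=i$ iff $c_\xi$ has value $i$ on all extensions of $p$ in $D$.
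Each $\varphi_\xi$ is a limit, so it takes exactly one value $i_\xi$ along the generic branch.

Fix $\gamma<\kappa$.
Any condition extends to some $q\in\bigcap_{\xi<\gamma}\dom(\varphi_\xi)$ of length at least $\gamma$.
If $x\in D$ extends $q$, then $x^+$ forces $\dot f_\xi(\lg(x))=\varphi_\xi(q)=i_\xi$ for all $\xi<\gamma$.
So in the extension, for each $\gamma$ there is a $\beta_\gamma\ge\gamma$ with $f_\xi(\beta_\gamma)=i_\xi$ for all $\xi<\gamma$.
Every $f_\xi$ is almost constant on $\{\beta_\gamma:\gamma<\kappa\}$, and Fact \ref{fact.basic} (2) gives (1).

If the functions $f_\xi$ lie in $V$, define $i_\xi$ using a branch in $V$ which meets every $\dom(\varphi_\xi)$, and take $q$ on that branch.
The same argument then shows that $\kappa$ is weakly compact in $V$.
\end{proof}

\section{Halpern--\Lauchli\ and Milliken on strong trees}\label{sec.strong}

Throughout this section, assume that $\Cohen(\kappa,1)$ forces $\kappa$ to be weakly compact.
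By Theorem \ref{thm.dense}, $\kappa$ is weakly compact and $\DHL_n(\kappa)$ holds for all $n$.
The passage from end-homogeneity to Milliken's theorem below follows the pattern of \cite{Milliken,Shelah91,DLMQ}.

A \emph{level coloring} of $T$ of arity $k\ge1$ is a function from $\bigcup_{\al<\kappa}T(\al)^k$ into an ordinal less than $\kappa$.

\begin{lem}\label{lem.level}
Let $\cC$ be a set of at most $\kappa$ level colorings of a splitting tree $T$, all of arity at most $n$.
Then there are limits $c^*$, $c\in\cC$, with the following property.
For all $\cD\in[\cC]^{<\kappa}$, $\lambda<\kappa$, and nodes $\lgl p_a:a<\lambda\rgl$, there are arbitrarily large $\delta<\kappa$ and nodes $\nu_a\in T(\delta)$ extending $p_a$ such that for each $c\in\cD$,
\begin{enumerate}
\item[(i)] $\nu_{\bar a}\in\dom(c^*)$ for all injective $\bar a$ of the appropriate length;
\item[(ii)] $c(\nu_{\bar a})=c^*(\nu_{\bar a})$ if $\bar a$ is moreover increasing.
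\end{enumerate}
\end{lem}

\begin{proof}
Fix a cofinal branch $g_t$ through each $t\in T$.
By Fact \ref{fact.basic} (2), there is a $B\in[\kappa]^\kappa$ on which all the functions $\delta\mapsto c(g_{t_0}\re\delta,\dots,g_{t_{k-1}}\re\delta)$ are almost constant.
Call the value $\tilde c(t_0,\dots,t_{k-1})$.
Take a limit system for $\{\tilde c:c\in\cC\}$, and let $c^*$ be the limit assigned to $\tilde c$.

Given $\cD$ and $\lgl p_a\rgl$, use Fact \ref{fact.basic} (3) to find $q_a\tge p_a$ satisfying (i).
Let $\lgl x_a\rgl$ realize $\lgl q_a\rgl$ for $\{\tilde c:c\in\cD\}$, and let $\nu_a=g_{x_a}\re\delta$ for a sufficiently large $\delta\in B$.
For increasing $\bar a$ we have $c(\nu_{\bar a})=\tilde c(x_{\bar a})=c^*(q_{\bar a})=c^*(\nu_{\bar a})$.
\end{proof}

If $e$ is a similarity embedding with levels $\lgl\delta_\al\rgl$, then $e(\nu)\re\delta_\al=e(\nu\re\al)$ for $\al\le\lg(\nu)$, and $e(\eta\cap\nu)=e(\eta)\cap e(\nu)$.
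It follows that $e$ preserves types, and that the closure of $\ran(e)$ under initial segments is a strong subtree with level set $\{\delta_\al:\al<\kappa\}$.
Similarity embeddings are closed under composition.

\begin{lem}\label{lem.end}
Fix a level ordering and $n<\om$.
For $\gamma<\kappa$, let $\cC_\gamma$ be a set of fewer than $\kappa$ level colorings of $\kgtwo$ of arity at most $n$.
Then there is a similarity embedding $e$, with levels $\lgl\delta_\al\rgl$, such that the following hold.
\begin{enumerate}
\item Each $c\in\cC_0$ of arity $1$ is constant on $\ran(e)$.
\item Let $\al<\kappa$ and $c\in\cC_{\delta_\al}$.
Suppose $\bar\mu$ and $\bar\mu'$ are increasing level tuples, on levels above $\al$, and $\bar\mu\re(\al+1)=\bar\mu'\re(\al+1)$ is injective.
Then $c(e(\bar\mu))=c(e(\bar\mu'))$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\nu,\nu'\in{}^\al2$, let $o(\nu,\nu')=1$ if $\nu'<_\al\nu$, and $o(\nu,\nu')=0$ otherwise.
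Apply Lemma \ref{lem.level} to $\{o\}\cup\bigcup_{\gamma<\kappa}\cC_\gamma$.

There is a node $r$ such that $o^*(p,q)=0$ for all $(p,q)\in\dom(o^*)$ with $p,q\tge r$.
Otherwise we could choose $p_k,q_k$ for $k<\om$ with $o^*(p_k,q_k)=1$ and $p_{k+1},q_{k+1}\tge q_k$.
Then $o^*(p_k,p_{k+1})=1$ for all $k$, and Lemma \ref{lem.level} applied to $\lgl p_k:k<\om\rgl$ would give an infinite descending sequence in some $<_\delta$.

Define $\delta_\beta$ and $e\re{}^\beta2$ by recursion on $\beta$.
List ${}^\beta2$ in $<_\beta$-increasing order as $\lgl\eta_a:a<\lambda\rgl$.
Let $p_0=r$ if $\beta=0$, and otherwise let
\[
p_a=\bigcup_{\al<\beta}e(\eta_a\re\al)^\frown\lgl\eta_a(\al)\rgl.
\]
These nodes extend $r$ and are pairwise incomparable.
Apply Lemma \ref{lem.level} to them with $\cD=\{o\}\cup\cC_0\cup\bigcup_{\al<\beta}\cC_{\delta_\al}$, obtaining nodes $\nu_a$ on a level $\delta_\beta$ above all earlier ones.
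Put $e(\eta_a)=\nu_a$.
For $a<b$ we have $\nu_a\ne\nu_b$ and $o(\nu_a,\nu_b)=o^*(\nu_a,\nu_b)=0$, so $\nu_a<_{\delta_\beta}\nu_b$.
Hence $e$ is a similarity embedding.

In (1), $c(e(\nu))=c^*(e(\nu))=c^*(e(\lgl\rgl))$ for every $\nu$.
In (2), the tuple $e(\bar\mu\re(\al+1))$ lies in $\dom(c^*)$, by (i) at stage $\al+1$.
By (ii) at the level of $\bar\mu$,
\[
c(e(\bar\mu))=c^*(e(\bar\mu))=c^*(e(\bar\mu\re(\al+1))).
\]
The same computation applies to $\bar\mu'$.
\end{proof}

\begin{thmB}
Suppose $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact.
Then $\HL_{n,\theta}(\kappa)$, $\HLtc_n(\kappa)$, $\HL^+_{n,\theta}(\kappa)$, and $\Mil_{n,\theta}(\kappa)$ hold for all $1\le n<\om$ and $2\le\theta<\kappa$.
\end{thmB}

\begin{proof}
We first prove $\HLtc_n(\kappa)$.
Adding a dummy tree if necessary, assume $n\ge2$.
Join $T_0,\dots,T_{n-1}$ above a new root to form a splitting tree $T$.
For infinite $\gamma$, identify $T(\gamma)$ with the disjoint union of the $T_j(\gamma)$.
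Extend each $c_\al$ by the value $0$ to a level coloring of $T$, and take limits $c_\al^*$ from Lemma \ref{lem.level}.

We choose $\delta_\beta$ and sets $L^j_\beta\sse T_j(\delta_\beta)$ by recursion on $\beta$.
Let $E^j_0$ consist of one node of $T_j(\om)$.
For $\beta>0$, let $E^j_\beta$ be the set of unions of chains $\lgl t_\al:\al<\beta\rgl$ in which each $t_\al$ is an immediate successor of a member of $L^j_\al$.
List $\bigcup_{j<n}E^j_\beta$ without repetition, with $E^j_\beta$ before $E^{j+1}_\beta$.
Apply Lemma \ref{lem.level} to this list and $\{c_\al:\al\le\beta\}$, and let $L^j_\beta$ consist of the resulting extensions of the members of $E^j_\beta$, on a level $\delta_\beta$ above all earlier ones.

The closure $S_j$ of $\bigcup_{\beta<\kappa}L^j_\beta$ under initial segments is a strong subtree of $T_j$ with level set $\{\delta_\beta:\beta<\kappa\}$, and $S_j(\delta_\beta)=L^j_\beta$.
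Every member of $\prod_{j<n}L^j_\beta$ has increasing indices in the list used at stage $\beta$.
So for such a tuple $\bar\nu$ and $\al\le\beta$,
\[
c_\al(\bar\nu)=c^*_\al(\bar\nu)=c^*_\al(\bar\nu\re\delta_\al)=c_\al(\bar\nu\re\delta_\al).
\]
Since each $L^j_0$ is a singleton, the case $\al=0$ also gives $\HL_{n,\theta}(\kappa)$.
\vskip.1in

Next we prove $\Mil_{n,\theta}(\kappa)$.
Fix $n$ and a level ordering.
Since $|\Lev(\bar\nu)|\le n^2$, it is enough to prove the following by induction on $m\ge1$.
\begin{enumerate}
\item[$\oplus_m$]
For every coloring $c$ of $(\kgtwo)^n$ with fewer than $\kappa$ colors, there is a similarity embedding $e$ such that, among tuples with $|\Lev(\bar\nu)|\le m$, the color $c(e(\bar\nu))$ depends only on the type of $\bar\nu$.
\end{enumerate}
If $|\Lev(\bar\nu)|=1$, then all entries of $\bar\nu$ are equal.
So $\oplus_1$ follows from Lemma \ref{lem.end} (1).

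Assume $\oplus_m$, and let $c$ be given.
Let $\cC_\gamma$ consist of the level colorings obtained from $c$ by filling some of its $n$ places with fixed nodes of length at most $\gamma$, and the remaining places with variables $z_0,\dots,z_{k-1}$, where $1\le k\le n$, in any order and with repetitions allowed.
Then $|\cC_\gamma|<\kappa$.
Take $e$ from Lemma \ref{lem.end}.

Suppose $|\Lev(\bar\nu)|=m+1$, and let $\al<\beta$ be the two largest members of $\Lev(\bar\nu)$.
Each entry of $\bar\nu$ has length either $\beta$ or at most $\al$.
Let $\bar\nu^-$ be the result of cutting the entries of length $\beta$ down to length $\al$.
Then $\Lev(\bar\nu^-)=\Lev(\bar\nu)\setminus\{\beta\}$, and the type $\tau$ of $\bar\nu$ determines the type of $\bar\nu^-$.

Let $\bar\mu$ list the entries of $\bar\nu$ of length $\beta$ in $<_\beta$-increasing order, without repetition.
Then $\bar\mu\re(\al+1)$ is injective, and $c(e(\bar\nu))=d(e(\bar\mu))$, where $d\in\cC_{\delta_\al}$ is obtained by fixing the images of the short entries of $\bar\nu$.
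The pair $(\tau,\bar\nu^-)$ determines $\al$, $d$, and $\bar\mu\re(\al+1)$.
So by Lemma \ref{lem.end} (2), there is a function $F$ with
\[
c(e(\bar\nu))=F(\tau,\bar\nu^-)
\]
for all such $\bar\nu$.
Let $F$ be $0$ at all other arguments.

Apply $\oplus_m$ to the coloring
\[
c'(\bar\rho)=\big(c(e(\bar\rho)),\ \lgl F(\tau,\bar\rho):\tau\text{ a type of $n$-tuples}\rgl\big)
\]
to obtain $e'$.
If $|\Lev(\bar\nu)|\le m$, then $c(e(e'(\bar\nu)))$ depends only on the type of $\bar\nu$, by the first coordinate of $c'$.
If $|\Lev(\bar\nu)|=m+1$ and $\bar\nu$ has type $\tau$, then
\[
c(e(e'(\bar\nu)))=F(\tau,e'(\bar\nu)^-)=F(\tau,e'(\bar\nu^-)),
\]
which depends only on $\tau$, by the second coordinate.
So $e\circ e'$ witnesses $\oplus_{m+1}$.
\vskip.1in

Finally, let $c$ be as in $\HL^+_{n,\theta}(\kappa)$.
Regard it as a coloring of $n$-tuples, with value $0$ where it is undefined.
Take $e$ from $\Mil_{n,\theta}(\kappa)$, and let $S$ be the closure of $\ran(e)$ under initial segments.
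For fixed $\bar\eta$, the tuples in Definition \ref{def.HL} (3) consist of nodes in $\ran(e)$ and all have the same type.
Hence they have the same color.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.BRD}]
Fix a level ordering, and let $t$ be the number of types of $n$-tuples.
The $\kappa$-rationals are isomorphic to $\kgtwo$ with the linear order in which the extensions of $\eta^\frown\lgl0\rgl$ precede $\eta$ and the extensions of $\eta^\frown\lgl1\rgl$ follow $\eta$ (see \cite{DLMQ}).
Similarity embeddings preserve this order.
So by $\Mil_{n,\theta}(\kappa)$, each coloring of the $n$-sets takes at most $t$ values on a copy of the form $\ran(e)$.

Let $G$ be the graph on $\kgtwo$ whose edges are the pairs $\{\eta,\nu\}$ with $\lg(\eta)<\lg(\nu)$ and $\nu(\lg(\eta))=1$.
Similarity embeddings are embeddings of $G$.
Let $R$ be the $\kappa$-Rado graph, with vertex set $\kappa$.
Sending $\al$ to the characteristic function of its set of neighbors below $\al$ gives an embedding $f:R\to G$.
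By saturation there is an embedding $h:G\to R$.
Pull a coloring of $[R]^n$ back along $h$, and take $e$ from $\Mil_{n,\theta}(\kappa)$.
The coloring takes at most $t$ values on the range of $h\circ e\circ f$.
\end{proof}

\section{Consistency strength and the GCH}\label{sec.con}

The hypothesis of Section \ref{sec.strong} is obtained by Silver's well-known lifting argument (see \cite{Cummings}), which we recall.

\begin{fact}\label{fact.Silver}
Assume GCH, and let $\kappa$ be weakly compact.
Let $\bP$ be the Easton support iteration of length $\kappa$ which forces with $\Cohen(\mu,1)$ at each strongly inaccessible $\mu<\kappa$.
In the extension by $\bP$, GCH holds and $\Cohen(\kappa,1)$ forces that $\kappa$ is weakly compact.
\end{fact}

\begin{proof}
The iteration is $\kappa$-c.c.\ and preserves cofinalities and GCH.
Let $G*g$ be generic for $\bP*\Cohen(\kappa,1)$, and let $U\in V[G][g]$ be a $\kappa$-tree with underlying set $\kappa$.
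In $V$, take a transitive model $M$ of ZFC without Power Set, of size $\kappa$ and closed under sequences of length less than $\kappa$, which contains $V_\kappa$ and a name for $U$.
By weak compactness there is an elementary $j:M\to N$ with critical point $\kappa$, where $N$ is another such model.

The iteration $j(\bP)$ factors as $\bP*\Cohen(\kappa,1)*\dot{\mathbb{R}}$.
In $V[G][g]$, the model $N[G][g]$ has size $\kappa$ and is closed under sequences of length less than $\kappa$, and $\mathbb{R}$ is ${<}\kappa$-closed.
So we can build an $N[G][g]$-generic $H\sse\mathbb{R}$ there, and lift $j$ to an embedding $M[G]\to N[G][g][H]$.
In the same way, build a generic for $\Cohen(j(\kappa),1)$ over $N[G][g][H]$ which contains the condition $\bigcup g$, and lift $j$ to $M[G][g]$.
The predecessors of a node on level $\kappa$ of $j(U)$ form a cofinal branch through $U$.
\end{proof}

\begin{thmC}
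The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item GCH holds, and some strongly inaccessible $\kappa$ satisfies all conclusions of Theorem \ref{thm.strong} and Corollary \ref{cor.BRD}.
\item $\HL^+_{2,2}(\kappa)$ holds for some strongly inaccessible $\kappa$.
\item For some uncountable $\kappa=\kappa^{<\kappa}$, the $\kappa$-rationals or the $\kappa$-Rado graph have finite big Ramsey degree for $2$-sets.
\end{enumerate}
\end{thmC}

\begin{proof}
A weakly compact cardinal is weakly compact in $L$.
Forcing over $L$ as in Fact \ref{fact.Silver} gives a model of (2), by Theorem \ref{thm.strong} and Corollary \ref{cor.BRD}.
Clearly (2) implies (3) and (4).
As recalled in the Introduction, (3) implies (1).

Assume (4), with degree at most $t$.
Then $\kappa$ is regular and $\kappa\to[\kappa]^2_\om$: given $f:[\kappa]^2\to\om$, the coloring $\min(f,t)$ omits one of its $t+1$ possible values on a set of size $\kappa$.
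By theorems of Jensen and Todorcevic \cite{Tod87,TodBook}, a regular uncountable $\kappa$ which is not weakly compact in $L$ carries a $\square(\kappa)$-sequence, and hence satisfies $\kappa\nrightarrow[\kappa]^2_\om$.
So (1) holds in $L$.
\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{thm.strong} also holds in $V[G][g]$, by Fact \ref{fact.basic} (1).
If $\kappa$ is measurable in $V$, then the usual lifting of a normal ultrapower shows that it is measurable in $V[G][g]$.
So, relative to one measurable cardinal, the $\kappa$ in (2) can be measurable.
\end{rem}

\section{Failure of Milliken's theorem in unbounded dimension}\label{sec.fail}

The proof of Theorem \ref{thm.dense} passes to a further generic extension for each additional dimension, so it needs a bound on the arities.
This section shows that the bound cannot be removed from Theorem \ref{thm.strong}.

\begin{thmD}
Suppose $\kappa$ is strongly inaccessible and GCH holds below $\kappa$.
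Then there are a level ordering and a $c:\bigcup_{n<\om}(\kgtwo)^n\to2$ such that for no similarity embedding $e$ does $c(e(\bar\nu))$ depend only on the length and type of $\bar\nu$.
\end{thmD}

\begin{proof}
Choose a level ordering in which $<_\gamma$ has order type $|\gamma|^+$ for each infinite $\gamma$.
For such $\gamma$ and $w\in{}^\gamma2$, fix an injection $h_w$ from the $<_\gamma$-predecessors of $w$ into $\gamma$.
For $v<_\gamma w$, put $h(v,w)=h(w,v)=h_w(v)$.

Given a sequence $\bar\nu$ of nodes of length $\beta$, let $\gamma_0=\beta$ and
\[
\gamma_{k+1}=h(\nu_{2k}\re\gamma_k,\ \nu_{2k+1}\re\gamma_k),
\]
provided $\gamma_k$ is infinite and the two restrictions differ.
Otherwise let $\gamma_{k+1}=0$.
Thus $\gamma_k=\gamma_k(\bar\nu)$ depends only on $\beta$ and the first $2k$ entries of $\bar\nu$, and $\gamma_{k+1}<\gamma_k$ whenever $\gamma_k>0$.
For a node $\eta$ and a level tuple $\bar\nu$ with $2k\ge2$ entries, let $c(\eta,\bar\nu)=1$ iff $\gamma_k(\bar\nu)\le\lg(\eta)$.
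Let $c$ be $0$ on all other tuples.

Suppose $e$ is a similarity embedding, with levels $\lgl\delta_\al\rgl$, such that $c\circ e$ depends only on length and type.
Take an uncountable limit cardinal $\lambda<\kappa$ such that $\delta_\al<\lambda$ for all $\al<\lambda$.
Below, the ordinals $\gamma_k$ are computed on level $\delta_\lambda$.

\begin{claim}\label{claim.two}
If $\bar\nu$ is an increasing $2k$-tuple from ${}^\lambda2$, then $\gamma_k(e(\bar\nu))\ge\lambda$.
\end{claim}

\begin{proof}
We use induction on $k$.
For $k=0$ the claim says that $\delta_\lambda\ge\lambda$.
Assume it for $k$, and suppose that $(\bar\nu,\mu,\mu')$ is increasing and $\gamma_{k+1}(e(\bar\nu,\mu,\mu'))<\lambda$.
Choose an infinite $\al<\lambda$ such that this value is at most $\delta_\al$ and the entries of $(\bar\nu,\mu,\mu')$ have distinct restrictions to $\al$.
Let $\eta=\mu\re\al$.

Every node of length $\al+1$ has $\lambda^+$ extensions in ${}^\lambda2$, and these are cofinal in $<_\lambda$.
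So there are sets $X,Y\sse{}^\lambda2$ of size $\lambda$, consisting of extensions of $\mu\re(\al+1)$ and $\mu'\re(\al+1)$ respectively, such that $(\bar\nu,\rho,\rho')$ is increasing for all $\rho\in X$ and $\rho'\in Y$.
Each tuple $(\eta,\bar\nu,\rho,\rho')$ has the same type as $(\eta,\bar\nu,\mu,\mu')$.
Hence $\gamma_{k+1}(e(\bar\nu,\rho,\rho'))\le\delta_\al$.

Let $\gamma=\gamma_k(e(\bar\nu))$, which is at least $\lambda$.
By the choice of $\lambda$, the map $\rho\mapsto e(\rho)\re\gamma$ is injective on ${}^\lambda2$.
The images $X'$ and $Y'$ of $X$ and $Y$ are therefore disjoint subsets of ${}^\gamma2$ of size $\lambda$, and $h\le\delta_\al$ on $X'\times Y'$.
Let $\chi=|\delta_\al|^+<\lambda$, and let $w$ be the larger of the $\chi$-th elements of $X'$ and of $Y'$ in $<_\gamma$.
Then $w$ has at least $\chi$ predecessors in the other set, and $h_w$ maps them injectively into $\delta_\al+1$.
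This is impossible.
\end{proof}

Let $\bar\nu$ be an increasing $\om$-sequence from ${}^\lambda2$.
By Claim \ref{claim.two}, the ordinals $\gamma_k(e(\bar\nu))$, $k<\om$, form an infinite descending sequence, a contradiction.
\end{proof}

\section{Open Problems}

Theorem \ref{thm.dense} characterizes the dense version.
For the strong-tree versions, we have a sufficient condition of the right consistency strength, but no characterization.

\begin{question}
If $\Mil_{n,\theta}(\kappa)$ holds for all $n<\om$ and $\theta<\kappa$, must $\kappa$ remain weakly compact after forcing with $\Cohen(\kappa,1)$?
\end{question}

\begin{question}
Does $\HL^+_{2,2}(\kappa)$ imply $\HL^+_{n,\theta}(\kappa)$ for all $n<\om$ and $\theta<\kappa$?
\end{question}

The last question is a strong form of \cite[Question 8.3]{DLMQ}.
By Theorem \ref{thm.fail}, GCH must fail below $\kappa$ in any model giving a positive answer.

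\begin{question}
Is it consistent that for every level ordering and every $2$-coloring of $\bigcup_{n<\om}(\kgtwo)^n$, one similarity embedding is homogeneous for all types?
\end{question}

\end{document}
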